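# Recurrences of Interacting Condensates in Driven Optical Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Recurrence times of matter waves in a driven optical lattice have been obtained from a pendulum approximation, with the atom-atom interaction either dropped or absorbed into the lattice depth. We remove both approximations for a condensate localized near the centre of a stable nonlinear resonance. For small scaled Planck's constant $\hbar$ and arbitrary modulation strength, we prove that the driven Gross-Pitaevskii equation reduces to a single autonomous equation. The error bound holds through the revival time and, for weaker interaction, through the super revival time.

The interaction constant $G$ changes the revivals at $G\sim\hbar^{5/2}$ and the super revivals at $G\sim\hbar^{7/2}$. For weak interaction we obtain the nonlinear quasi-energies, the shift of the revival and its loss of height. For strong interaction of either sign, collapse gives way to a shallow recurrence of period $8\pi\hbar/|\mu|$, where $\mu$ is the mean-field energy. For one sign of the interaction, collapse is excluded over an unbounded number of revival times.

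## 1 Introduction

A wave packet in an anharmonic well follows the classical motion for a while, then collapses, and later rebuilds itself [Robinett 2004]. The same happens inside the nonlinear resonances of a periodically driven system [Saif and Fortunato 2001]. For the driven optical lattice, the classical period, revival time and super revival time were derived in [Ayub et al 2011; Ayub and Saif 2012] and collected in the thesis [Ayub 2012]. There a secular average leads to the Mathieu equation, and the error is not estimated. The interaction is neglected, or is replaced by the effective lattice depth of [Choi and Niu 1999], which requires a nearly uniform density.

For a single particle, quantum Birkhoff normal forms give a rigorous account of revivals near a stable orbit [Paul 2009; Guillemin and Paul 2009]. For a condensate in a general static potential, semiclassical wave packets have been controlled up to times of order $\log(1/\hbar)$ [Carles and Fermanian Kammerer 2011]. That work allows stronger interactions than ours, and unstable orbits, but it stops long before the first revival, at a time of order $1/\hbar$. In a static harmonic trap, weak interactions are described over long times by a resonant equation [Fennell 2018; Biasi et al 2021]. Such a trap lacks the anharmonicity that causes collapse and revival.

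The competition between anharmonicity and interaction has been studied in static traps by variational and numerical methods [Li et al 2006; Moulieras et al 2012]. Closest to our physical conclusions is [Herrera et al 2012], where simulations and a classical model show that the interaction can stop a Gaussian from spreading. To our knowledge, no earlier work gives recurrence times with a controlled error for a localized interacting condensate in a driven lattice.

**Outline:** In **section 2** we pass to a frame attached to the centre of a resonance. In **section 3** we derive the reduced equation and state our main result, the error bound (3.6). The recurrence times of the interacting condensate, Eqs. (4.5), (4.7) and (4.12), are obtained in **section 4**. Stability against collapse, Eq. (5.1), is proved in **section 5**. The results and their limits are discussed in **section 6**. The appendices complete the proofs.

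## 2 Condensate in Driven Optical Lattices

In the scaled variables of [Ayub 2012], the condensate obeys

$$i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2}\partial_z^2+U+G|\psi|^2\Big]\psi,\qquad U=\frac{V_0}{2}\cos(2z-\lambda\sin t). \tag{2.1}$$

We normalize $\|\psi\|=1$ in $L^2(\mathbb R)$, so that $G$ contains the atom number. The depth $V_0$ and modulation $\lambda$ are fixed but need not be small. The recoil energy is $E_r=\hbar^2/2$.

### 2.1 Classical Dynamics

The centre of a resonance is an orbit $\ddot z_c=-\partial_zU(z_c,t)$ with $z_c(t+T)=z_c(t)+m\pi$, where $T$ is a multiple of $2\pi$ and $m$ is an integer. Put $\Omega=2\pi/T$ and $U_j(t)=\partial_z^jU(z_c(t),t)$. We make two assumptions.

(i) The orbit is elliptic, so that there is a positive $T$-periodic solution of

$$\ddot\rho+U_2\rho=\rho^{-3}. \tag{2.2}$$

We define $\theta(t)=\int_0^t\rho^{-2}dt'$ and the rotation frequency $\nu=\theta(T)/T$.

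(ii) The frequency is Diophantine: for some $c,p>0$,

$$|k\nu+j\Omega|\ge c|k|^{-p}\qquad\text{for all integers } j \text{ and } k\neq0. \tag{2.3}$$

Almost every $\nu$ has this property. Appendix C constructs orbits satisfying both assumptions for any $\lambda$.

### 2.2 Co-moving Frame

Let $a=(x+\partial_x)/\sqrt2$ and $N=a^\dagger a$, with eigenfunctions $\phi_n$. Put $\epsilon=\sqrt\hbar$ and $G=\gamma\hbar^{5/2}$. Following [Lewis and Riesenfeld 1969], we use the unitary map

$$(\mathcal M_tv)(z)=\frac{v(x)}{\sqrt{\epsilon\rho}}\exp\Big\{\frac i\hbar[S+\dot z_c(z-z_c)]+\frac i2\rho\dot\rho x^2\Big\},\qquad x=\frac{z-z_c}{\epsilon\rho},$$

where $\dot S=\dot z_c^2/2-U_0$. The substitution $\psi=e^{-i\theta/2}\mathcal M_te^{-i\theta N}f$ turns Eq. (2.1) exactly into

$$i\partial_tf=Wf+\gamma\epsilon^2\rho^{-1}\mathcal N_\theta(f),\qquad \mathcal N_\theta(f)=e^{i\theta N}\big(|e^{-i\theta N}f|^2e^{-i\theta N}f\big). \tag{2.4}$$

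Here $\hbar W$ is $U(z_c+\epsilon\rho x_\theta,t)$ minus its quadratic Taylor polynomial, with $x_\theta=(ae^{-i\theta}+a^\dagger e^{i\theta})/\sqrt2$. It has the expansion

$$W\sim\sum_{j\ge1}\epsilon^jA_j,\qquad A_j=\frac{U_{j+2}\,\rho^{j+2}}{(j+2)!}\,x_\theta^{j+2}. \tag{2.5}$$

All derivatives of $U$ are bounded, so the remainder after the terms $j<J$ is at most $C\epsilon^J|x_\theta|^{J+2}$.

The initial condensate is a Gaussian displaced from the centre of the resonance:

$$\psi(0)=\mathcal M_0|\alpha\rangle,\qquad |\alpha\rangle=\sum_n\alpha_n\phi_n,\qquad \alpha_n=e^{-\bar n/2}\frac{\alpha^n}{\sqrt{n!}},\qquad \alpha=\sqrt{\bar n}>0.$$

## 3 Floquet Theory of Nonlinear Resonances

We call $X(t,\nu t)$ quasi-periodic if $X$ is smooth, $T$-periodic in its first argument and $2\pi$-periodic in its second. Its mean over both arguments is $\langle X\rangle$. By Eq. (2.3), $X-\langle X\rangle$ has a quasi-periodic primitive of zero mean, obtained by dividing each Fourier coefficient by $i(k\nu+j\Omega)$.

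### 3.1 Anharmonicity

The term $W$ is treated by the standard Birkhoff construction. Each $A_j$ has the form $e^{i\nu tN}Y(t)e^{-i\nu tN}$, where $Y$ is a $T$-periodic Hermitian polynomial in $a,a^\dagger$, of degree at most $j+2$ and of the parity of $j$. The mean of such an operator is a real polynomial in $N$, which vanishes for odd $j$.

Suppose the orders below $j$ already depend on $N$ alone. Let $K_j$ be the primitive of the oscillating part at order $j$. The substitution $f\to e^{-i\epsilon^jK_j}f$, read as a formal series, removes that part. The higher orders keep the form just described, because a commutator lowers the total degree by two.

Fix $M\ge2$, carry out the steps $j\le2M-1$, and truncate the product of exponentials at that order. This gives a quasi-periodic polynomial operator $\mathcal T=1+O(\epsilon)$ such that, on Schwartz functions,

$$i\dot{\mathcal T}+\mathcal T\mathcal H-W\mathcal T=O(\hbar^M),\qquad \mathcal H=\hbar\kappa N(N+1)+\sum_{j=3}^M\hbar^{j-1}p_j(N). \tag{3.1}$$

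Here $p_j$ is a real polynomial of degree at most $j$. Additive constants in $\mathcal H$ give a global phase and are omitted.

To find $\kappa$, expand $U_3\rho^3e^{ik(\theta-\nu t)}=\sum_jc_{kj}e^{ij\Omega t}$. Then

$$A_1=\frac1{12\sqrt2}\sum_{k=1,3}\sum_jc_{kj}e^{i(k\nu+j\Omega)t}B_k+\text{h.c.},\qquad B_1=3Na^\dagger,\quad B_3=a^{\dagger3}.$$

The coefficient of $\epsilon^2$ in the normal form is

$$\langle A_2\rangle+\frac i2\langle[K_1,A_1]\rangle=\langle A_2\rangle-\frac1{288}\sum_{k,j}\frac{|c_{kj}|^2}{k\nu+j\Omega}[B_k^\dagger,B_k].$$

Up to constants, $[B_1^\dagger,B_1]=27N(N+1)$, $[B_3^\dagger,B_3]=9N(N+1)$ and $\langle A_2\rangle=\langle U_4\rho^4\rangle N(N+1)/16$. For the lattice $U_4=-4U_2$, and Eq. (2.2) gives $\langle U_2\rho^4\rangle=1+3\langle\rho^2\dot\rho^2\rangle$. Hence, with no expansion in $V_0$ or $\lambda$,

$$\kappa=-\frac14-\frac34\langle\rho^2\dot\rho^2\rangle-\frac1{32}\sum_j\Big[\frac{3|c_{1j}|^2}{\nu+j\Omega}+\frac{|c_{3j}|^2}{3\nu+j\Omega}\Big]. \tag{3.2}$$

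### 3.2 Interaction

The mean of the nonlinear term in Eq. (2.4) is $(\mu/\hbar)Q(f)$, where

$$\mu=\frac{G\langle\rho^{-1}\rangle}{\sqrt{2\pi\hbar}},\qquad Q(f)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}\mathcal N_\vartheta(f)\,d\vartheta. \tag{3.3}$$

Thus $\mu$ is the time average of $G\int|\psi|^4dz$ for the Gaussian $\mathcal M_t\phi_0$. Up to normalization, $Q$ is the resonant nonlinearity of [Fennell 2018].

We need its two-particle form. The contact interaction $\delta(x_1-x_2)$ acts only on the relative coordinate $(x_1-x_2)/\sqrt2$. The average over $\vartheta$ keeps its diagonal elements $\phi_n(0)^2/\sqrt2$. Therefore

$$\langle g,Q(f)\rangle=\langle g\otimes f,\mathcal Q\,f\otimes f\rangle,\qquad \mathcal Q=\sum_{j\ge0}s_j\Pi_{2j},\qquad s_j=4^{-j}\binom{2j}{j}, \tag{3.4}$$

where $\Pi_n$ projects on the $n$th relative oscillator state.

Since $0\le\mathcal Q\le1$, on unit vectors $Q$ is bounded by 1 and has Lipschitz constant 3. It commutes with phases, with the rotations $e^{-i\vartheta N}$, and with the displacements $\mathcal D(\beta)=e^{\beta a^\dagger-\bar\beta a}$. The last property is Kohn's theorem.

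### 3.3 Reduced Equation

Let $w$ solve

$$i\dot w=\mathcal H(N)w+\frac\mu\hbar Q(w),\qquad w(0)=|\alpha\rangle. \tag{3.5}$$

**Main result.** *Fix an orbit satisfying (i) and (ii), and fix $\bar n$, $M\ge2$ and $\gamma_0$. There are constants $C$ and $\hbar_0$ such that, for $\hbar<\hbar_0$, $|G|\le\gamma_0\hbar^{5/2}$ and all $t\ge0$,*

$$\min_{\varphi\in\mathbb R}\big\|\psi(t)-e^{i\varphi}\mathcal M_te^{-i\theta N}w(t)\big\|\le C\big(\sqrt\hbar+\hbar^Mt\big)e^{C|\mu|t/\hbar}. \tag{3.6}$$

The proof is given in Appendix A. Since $\mu=O(\hbar^2)$, the error tends to zero up to times $c\,\hbar^{-1}\log(1/\hbar)$, for some $c>0$. If $G=O(\hbar^{7/2})$ and $M=3$, it is $O(\sqrt\hbar)$ up to any fixed multiple of $\hbar^{-2}$.

## 4 Revival Times of Condensate in Driven Optical Lattices

From here on we assume $\kappa\ne0$. Without interaction, the definitions of [Ayub 2012] give, to leading order in $\hbar$,

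$$T^{(cl)}=\frac{2\pi}{\nu},\qquad T^{(rev)}=\frac{2\pi}{\hbar|\kappa|},\qquad T^{(spr)}=\frac{2\pi}{\hbar^2|\kappa_3|}, \tag{4.1}$$

where $\kappa_3$ is the cubic coefficient of $p_3$. At the bottom of an undriven well, Eq. (3.2) gives $\kappa=-1/4$. This recovers the value $T^{(rev)}=8\pi/\hbar$ found in that thesis. For the $m$th resonance of a weak lattice, at any $\lambda$ with $J_m(\lambda)\neq0$, Appendix C gives

$$\kappa=-\frac14-\frac{3V_0}{|J_m(\lambda)|}\sum_{j\ge1}\frac{J_{m+j}(\lambda)J_{m-j}(\lambda)}{j^2}+O(V_0^2). \tag{4.2}$$

On the revival time scale we may take $M=2$. With $\sigma=\hbar\kappa t$, Eq. (3.5) becomes

$$i\partial_\sigma w=N(N+1)w+\Gamma Q(w),\qquad \Gamma=\frac{\mu}{\kappa\hbar^2}. \tag{4.3}$$

Apart from the unit of time, the lattice, the drive and the interaction enter only through $\Gamma$. In an undriven well $\Gamma=-2\mu/E_r$.

Consider the auto-correlation of $\psi$ at $t=lT$, after the drift $lm\pi$ is removed. Up to the error (3.6), its square is $|\langle\alpha|e^{-il\nu TN}w\rangle|^2$. As $\hbar\to0$, the angles $l\nu T$ fill the circle before $\sigma$ changes appreciably. The upper envelope of the squared auto-correlation is therefore

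$$\mathcal A(\sigma)=\max_\vartheta|\langle\alpha|e^{-i\vartheta N}w(\sigma)\rangle|^2. \tag{4.4}$$

By complex conjugation, $\mathcal A$ is even in $\sigma$. For $\Gamma=0$ it equals one exactly when $\sigma\in\pi\mathbb Z$, so the first full reconstruction occurs at $T^{(rev)}/2$. In what follows, $\hbar\to0$ is taken before the limits in $\Gamma$ or $\bar n$ whenever $\mathcal A$ is used.

We also use the metric $d(u,v)=(1-|\langle u,v\rangle|^2)^{1/2}=\min_c\|u-cv\|$ on unit rays. In this metric, $\sqrt{1-\mathcal A}$ is the distance from $w$ to the circle of states $|\alpha e^{i\vartheta}\rangle$.

### 4.1 Weak Interaction

Let $|\Gamma|\le1$. Define the nonlinear quasi-energies

$$E_n=\hbar\nu n+\hbar\mathcal H(n)+\mu\eta_n,\qquad \eta_n=2\sum_jI_{nj}\alpha_j^2-I_{nn}\alpha_n^2, \tag{4.5}$$

where $I_{nj}=\sqrt{2\pi}\int\phi_n^2\phi_j^2dx$. Put $\tilde w=\sum_n\alpha_ne^{-it[\mathcal H(n)+\mu\eta_n/\hbar]}\phi_n$. We show that, for every integer $l$,

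$$\|w-\tilde w\|\le C(|\Gamma|+\hbar)\big(e^{3\pi|\Gamma l|}-1\big)+2|\Gamma||\sigma-l\pi|. \tag{4.6}$$

The term $\hbar$ is absent when $M=2$.

The operator $Q$ couples modes with $n+j=k+k'$. In the interaction picture of $N(N+1)$, such a term oscillates at frequency $2(n-k)(n-k')$. Its average over an interval of length $\pi$ vanishes unless $k=n$ or $k'=n$. The surviving terms multiply $\tilde w_n$ by $\eta_n$.

Now start the flow (3.5) from $\tilde w(l\pi)$ and apply Duhamel's formula over one such interval. The result differs from $\tilde w((l+1)\pi)$ by $O(\Gamma^2+|\Gamma|\hbar)$. The second term accounts for the $p_j$, and it is uniform in $l$ because $|\tilde w_n|=\alpha_n$. The flow over one interval has Lipschitz constant $e^{3\pi|\Gamma|}$, so summing the geometric series gives the first term of Eq. (4.6). The bound $\|Q\|\le1$, which also holds for the averaged nonlinearity, gives the second.

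**Shift of the revival.** Take $M=2$ and $\sigma=\pi+y$ with $|y|\le\pi/2$. As $\Gamma\to0$, the maximizing $y$ and $\vartheta$ tend to zero, by continuity from the case $\Gamma=0$. By Eq. (4.6),

$$d(|\alpha\rangle,e^{-i\vartheta N}w)=\big\{\mathrm{Var}[\,y\,n(n+1)+\vartheta n+\pi\Gamma\eta_n]\big\}^{1/2}+O(y^2+\vartheta^2+\Gamma^2),$$

where the variance refers to the Poisson weights $\alpha_n^2$. Since $1$, $n$ and $n(n+1)$ are linearly independent, the optimal $y$ and $\vartheta$ are $O(\Gamma)$. They thus minimize the variance up to an error $O(|\Gamma|^3)$.

Expand $\eta_n$ in the monic Charlier polynomials, which are orthogonal for these weights and have squared norms $k!\,\bar n^k$. The coefficients are $\chi_k/k!$, where $\chi_k=\sum_n\alpha_n^2\Delta^k\eta_n$ and $\Delta$ is the forward difference. The best $y$ and $\vartheta$ cancel the terms $k=1,2$. The first reconstruction therefore has time and height

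$$T_*=\frac{\pi}{\hbar|\kappa|}\Big[1-\frac{\chi_2}{2}\Gamma+O(|\Gamma|^{3/2})\Big],\qquad \mathcal A_*=1-\pi^2\Gamma^2\sum_{k\ge3}\frac{\bar n^k\chi_k^2}{k!}+O(|\Gamma|^3). \tag{4.7}$$

The sum is strictly positive. Indeed $\eta_n>0$, and $\eta_n\to0$ because $\|\phi_n\|_\infty\to0$, so $\eta_n$ is not a polynomial.

The scale $\hbar^{5/2}$ is therefore sharp. As $\hbar\to0$, the revival is perfect if $G=o(\hbar^{5/2})$. It is imperfect if $G=\gamma\hbar^{5/2}$ with $\gamma\ne0$ small.

**Super revivals.** Take $M=3$ and $G=O(\hbar^{7/2})$, so that $\Gamma=O(\hbar)$. By Eqs. (3.6) and (4.6), the spectrum (4.5) describes the condensate with error $O(\sqrt\hbar)$ for $t=O(\hbar^{-2})$. If $G=o(\hbar^{7/2})$, the super revivals are those of a single particle. At $G\sim\hbar^{7/2}$ the phases $\mu\eta_nt/\hbar$ are of order one. As $\eta_n$ is not a polynomial, its contribution to the spectrum is not a mere redefinition of the three times (4.1).

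### 4.2 Strong Interaction and Small Displacement

Put $P(u)=\|u\|^2u-Q(u)$. This is Eq. (3.4) with $\mathcal Q$ replaced by $1-\mathcal Q$, so it vanishes on all coherent states. Up to a phase, write $w=e^{-i(2\bar n+2)\sigma N}\mathcal D(\alpha)u$. Then Eq. (4.3) becomes

$$i\partial_\sigma u=hu-\Gamma P(u),\qquad u(0)=\phi_0, \tag{4.8}$$

$$h=N(N-1)+2\bar nN+2\alpha(a^\dagger N+Na)+\bar n(a^{\dagger2}+a^2).$$

Expand $P(\phi_0+r)=Lr+P_2(r)+P_3(r)$ in linear, quadratic and cubic parts. Mehler's formula gives $I_{0n}=s_n$. Hence $L\phi_n=\ell_n\phi_n$, with $\ell_0=0$ and $\ell_n=1-2s_n$ for $n\ge1$:

$$\ell_0=\ell_1=0,\qquad \ell_2=\tfrac14,\qquad \ell_3=\tfrac38,\qquad \ell_4=\tfrac{29}{64}. \tag{4.9}$$

Since $h\phi_0=\sqrt2\,\bar n\phi_2$, the anharmonicity directly drives only the breathing mode. The interaction detunes this mode by $-\Gamma/4$.

To control an approximate solution $\tilde u=\phi_0+\tilde r$, let $R$ be its residual in Eq. (4.8), and put $e=u-\tilde u$. Because $h-\Gamma L$ is self-adjoint, we have, while $\|\tilde r\|$ and $\|e\|$ are at most one,

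$$\partial_\sigma\|e\|\le C|\Gamma|(\|\tilde r\|+\|e\|)\|e\|+\|R\|. \tag{4.10}$$

Suppose that, on a bounded interval, $|\Gamma|\|\tilde r\|$ is bounded and $\|e(0)\|+\|R\|\le\varrho$ with $|\Gamma|\varrho\to0$. Gronwall's inequality gives $\|e\|=O(\varrho)$ as long as $|\Gamma|\|e\|\le1$, and by continuity this holds on the whole interval. There are two such approximations.

*(a) Small displacement, any fixed $\Gamma$.* Take $\tilde r=\bar n\,y(\sigma)\phi_2$, where $iy'=(2-\Gamma/4)y+\sqrt2$ and $y(0)=0$. Substitution gives $\varrho=O(\bar n^{3/2})$.

*(b) Large $|\Gamma|$ of either sign, any fixed $\bar n$.* Put $b=4\sqrt2\,\bar n$ and $\Lambda=2+4\bar n-\Gamma/4$. Appendix B constructs, with $\varrho=O(\Gamma^{-2})$,

$$\tilde r=\Gamma^{-1}\Big[\tfrac i4b^2\sigma\,\phi_0-16i\alpha^3\sigma\,\phi_1+b(1-e^{-i\Lambda\sigma})\phi_2\Big]+O(\Gamma^{-2}).$$

The coherent state nearest to $u=\phi_0+r$ has amplitude $O(\|r\|)$, so its components with $n\ge2$ are $O(\|r\|^2)$. Thus $\sqrt{1-\mathcal A}\ge|r_2|-O(\|r\|^2)$. In the present frame the circle of reference states is $|\alpha(e^{-i\vartheta}-1)\rangle$. The lower bound is attained, within the stated errors, at $\vartheta=0$ in case (a) and at $\vartheta=16\bar n\sigma/\Gamma$ in case (b). We obtain, uniformly for bounded $\sigma$,

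$$\sqrt{1-\mathcal A(\sigma)}=2\sqrt2\,\bar n\,\Big|\frac{\sin(\Lambda\sigma/2)}{\Lambda}\Big|+\begin{cases}O(\bar n^{3/2})&\text{in case (a)},\\ O(\Gamma^{-2})&\text{in case (b)}.\end{cases} \tag{4.11}$$

In case (a), the term $4\bar n$ in $\Lambda$ is below the error. The period of the leading term is the recurrence time

$$T_*=\frac{2\pi\hbar}{|(2+4\bar n)\kappa\hbar^2-\mu/4|}. \tag{4.12}$$

For small displacement, Eq. (4.12) multiplies the single-particle time by $|1-\Gamma/8|^{-1}$, to all orders in $\Gamma$. This agrees with Eq. (4.7): as $\bar n\to0$ we have $(\eta_0,\eta_1,\eta_2)\to(1,1,3/4)$, so $\chi_2\to-1/4$. At $\Gamma=8$ the interaction cancels the anharmonic detuning. The leading term of Eq. (4.11) is then $\sqrt2\,\bar n|\sigma|$, with no recurrence on this scale.

For strong interaction, $T_*\simeq8\pi\hbar/|\mu|$, independently of $\kappa$. Between recurrences the envelope falls by only about $128\bar n^2/\Gamma^2$.

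## 5 Stability of Condensate in Driven Lattice

Equation (4.11) concerns bounded $\sigma$. When $\mu$ and $\kappa$ have opposite signs, conservation laws remove this restriction. This case includes a repulsive condensate in the resonances of Eq. (4.2). We prove that, **for every $\Gamma<0$, every $\bar n$ and all $\sigma$,**

$$\sqrt{1-\mathcal A(\sigma)}\le B,\qquad B=\frac{64\bar n+29\sqrt{\bar n}}{|\Gamma|}. \tag{5.1}$$

By Eq. (4.11), the power of $\Gamma$ is optimal. We may assume $B<1$.

Equation (4.3) conserves the norm, the mean $\langle w,Nw\rangle=\bar n$, and the energy. Let $\mathcal V=\|(N-\bar n)w\|^2$ and $D=\langle w\otimes w,(1-\mathcal Q)w\otimes w\rangle\ge0$. Initially $\mathcal V=\bar n$ and $D=0$, so

$$\mathcal V+\tfrac12|\Gamma|D=\bar n. \tag{5.2}$$

Let $\beta$ maximize $|\langle\beta|w\rangle|^2$ over all coherent states, and call the maximum $F=1-\delta$. Then $\delta$ is continuous in $\sigma$, and $\delta(0)=0$. Write $u=\mathcal D(\beta)^\dagger w=u_0\phi_0+r$ with $r\perp\phi_0$, so that $\|r\|^2=\delta$. Stationarity in $\beta$ gives $r\perp\phi_1$. Suppose for now that $\delta\le1/5$.

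**Lower bound on $D$.** We need a quantitative form of the fact that Gaussians maximize the resonant energy [Fennell 2018]. Global inequalities of a related kind are given in [Frank et al 2023], but a local one suffices here.

Equation (3.4) gives $D\ge\frac12(1-\|\Pi_0\,u\otimes u\|^2)$. The projector $\Pi_0$ conserves the total quantum number, and $\|\Pi_0\,\phi_0\otimes\phi_n\|^2=2^{-n}$. The vector $\phi_0\otimes r$ has total number at least 2, and $r\otimes r$ has total number at least 4. Hence

$$\|\Pi_0\,u\otimes u\|^2=F^2+\|2u_0\Pi_0\,\phi_0\otimes r+\Pi_0\,r\otimes r\|^2\le F^2+F\delta+\sqrt F\,\delta^{3/2}+\delta^2.$$

It follows that

$$D\ge\tfrac12\delta\big(F-\sqrt{F\delta}\big)\ge\delta/5. \tag{5.3}$$

**Lower bound on $\mathcal V$.** Put $Y=N+\beta a^\dagger+\bar\beta a+|\beta|^2-\bar n$. Then $\|Yu\|^2=\mathcal V\le\bar n$ and $\langle u,Yu\rangle=0$. The first two components of $Yu$ are

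$$(Yu)_0=(|\beta|^2-\bar n)u_0,\qquad (Yu)_1=\beta u_0+\sqrt2\,\bar\beta u_2.$$

The first gives $F(|\beta|^2-\bar n)=-\langle r,Yu\rangle$, and so

$$\big||\beta|^2-\bar n\big|\le\tfrac54\sqrt{\bar n\delta}. \tag{5.4}$$

The second gives $\mathcal V\ge|\beta|^2(\sqrt F-\sqrt{2\delta})^2$. The squared bracket lies between $1-2\sqrt{2\delta}$ and 1. Therefore

$$\bar n-\mathcal V\le\big(2\sqrt2\,\bar n+\tfrac54\sqrt{\bar n}\big)\sqrt\delta. \tag{5.5}$$

Combining Eqs. (5.2), (5.3) and (5.5),

$$\sqrt\delta\le\frac{10}{|\Gamma|}\big(2\sqrt2\,\bar n+\tfrac54\sqrt{\bar n}\big)\le\frac49B<\frac1{\sqrt5}.$$

By continuity $\delta$ never reaches $1/5$, so this bound holds for all $\sigma$. By Eq. (5.4), the distance from $|\beta\rangle$ to the circle $|\alpha e^{i\vartheta}\rangle$ is at most $\big||\beta|-\alpha\big|\le\frac54\sqrt\delta$. The triangle inequality gives $\sqrt{1-\mathcal A}\le\frac94\sqrt\delta\le B$, which is Eq. (5.1).

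Through Eq. (3.6), the bound passes to the driven equation (2.1), with vanishing error, for a number of revival times that grows as $\log(1/\hbar)$.

## 6 Discussion

Near the centre of a stable resonance, the revivals of a condensate are governed by the ratio $\Gamma$ of the mean-field energy to the anharmonicity. Both quantities follow from the classical orbit through Eqs. (3.2) and (3.3), at any modulation strength. Weak interaction moves the revival and lowers it. Strong interaction prevents the collapse and leaves a faster, shallow recurrence.

For a localized condensate these effects cannot be described by an effective lattice depth. In a deep undriven well $\kappa=-1/4$ for every $V_0$, so a change of depth leaves the revival time unchanged at leading order. In contrast, Eq. (4.12) gives $T_*=2\pi\hbar/|E_r+\mu/4|$ for a small displacement. A mean-field energy of a few recoil energies thus changes the recurrence time by a factor of order one.

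The results concern the mean-field equation in the limit $\hbar\to0$ at fixed $\bar n$. The resonance then holds many states, which is the regime called robust in [Ayub 2012]. We do not treat resonances smaller than a Planck cell, or times of order $\hbar^{-2}$ at fixed $\Gamma\neq0$. The constants in Eq. (3.6) depend on the orbit and on the constants in Eq. (2.3), and we have not evaluated them.

## Appendices

### Appendix A: Error of the Reduced Equation

**Moments.** Let $\|f\|_k=\|(N+1)^kf\|$. The operator $\mathcal Q$ is a contraction that commutes with $N_1+N_2$. Hence

$$\|Q(w)\|_k\le\|w\|\,\|(N_1+N_2+1)^kw\otimes w\|\le2^k\|w\|^2\|w\|_k.$$

Equation (3.5) therefore has a global Schwartz solution, with $\|w\|_k\le C_ke^{2^k|\mu|t/\hbar}$ and $\|\dot w\|_k\le C_k\hbar\|w\|_{k+M}$. In the next step, each $O(\cdot)$ includes a factor $e^{C|\mu|t/\hbar}$. Note that $|\mu|/\hbar$ is a fixed multiple of $|\gamma|\hbar$.

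**Approximate solution.** For fixed $w$, let $g(t,w)$ be the zero-mean quasi-periodic solution of

$$i\partial_tg=\rho^{-1}\mathcal N_\theta(w)-\langle\rho^{-1}\mathcal N_\theta(w)\rangle.$$

The spaces with norm $\|\cdot\|_k$, $k\ge1$, are algebras. Each derivative of $\mathcal N_\theta$ in $\theta$ costs one power of $N$, and Eq. (2.3) costs finitely many derivatives. So $g$ is a real-trilinear expression in $w$, bounded uniformly in $t$ from some $\|\cdot\|_{k'}$ to each $\|\cdot\|_k$.

Set $\tilde f=\mathcal T[w+\gamma\hbar\,g(t,w)]$. Then $\tilde f=w+O(\epsilon)$ in every $\|\cdot\|_k$. Using Eqs. (3.1) and (3.5), we find in $L^2$

$$(i\partial_t-W)\tilde f=\mathcal T\big[\gamma\hbar\rho^{-1}\mathcal N_\theta(w)+O(|\gamma|\hbar^2)\big]+O(\hbar^M)=\gamma\hbar\rho^{-1}\mathcal N_\theta(\tilde f)+R,$$

with $R=O(|\gamma|\hbar^{3/2}+\hbar^M)$. Consequently

$$\|f(0)-\tilde f(0)\|+\int_0^t\|R\|\,dt'\le C(\epsilon+\hbar^Mt)e^{C|\mu|t/\hbar}. \tag{A.1}$$

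Let $\tilde\psi$ be the wave function corresponding to $\tilde f$. We may assume $\epsilon e^{C|\mu|t/\hbar}\le1$, since otherwise Eq. (3.6) is trivial. Conservation of $\langle w,Nw\rangle$ and the inequality $\|v\|_\infty^2\le\|v\|\|v'\|$ then give $\|\tilde\psi\|_\infty\le C\hbar^{-1/4}$.

**Size of the exact solution.** For fixed $\hbar$, Eq. (2.1) has a global smooth solution. We use the following result of [Fujiwara 1980]. Let the potential be real and smooth, with all $z$-derivatives of order two and higher bounded uniformly in time. Then there are $t_0$ and $C$, independent of $\hbar\le1$, such that the linear propagator obeys

$$\|\mathcal U(t,t')\|_{L^1\to L^\infty}\le C(\hbar|t-t'|)^{-1/2},\qquad 0<|t-t'|\le t_0.$$

Together with unitarity, this implies the Strichartz estimate $\|\mathcal U(\cdot,t')v\|_{L^4(I;L^\infty)}\le C_0\hbar^{-1/4}\|v\|$ on intervals $I\ni t'$ of length at most $\min(t_0,1)$ [Keel and Tao 1998].

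Put $X=\hbar^{1/4}\|\psi\|_{L^4(I;L^\infty)}$. Duhamel's formula and $\|\psi\|=1$ give

$$X\le C_0\Big(1+\frac{|G|}\hbar\int_I\|\psi\|_\infty^2dt\Big)\le C_0(1+|\gamma|\hbar X^2).$$

By continuity in the length of $I$, we have $X\le2C_0$ for small $\hbar$. Summing over intervals,

$$\int_0^t\|\psi\|_\infty^2dt'\le C\hbar^{-1/2}(1+t). \tag{A.2}$$

This step uses only the conserved norm. It is therefore unaffected by any part of the wave that enters the stochastic region.

**Comparison.** The linear Hamiltonian is self-adjoint, so

$$\frac d{dt}\|\psi-\tilde\psi\|\le\frac{3|G|}{2\hbar}\big(\|\psi\|_\infty^2+\|\tilde\psi\|_\infty^2\big)\|\psi-\tilde\psi\|+\|R\|.$$

By Eq. (A.2) and the bound on $\tilde\psi$, the Gronwall factor is at most $e^{C|\gamma|\hbar(1+t)}$. With Eq. (A.1) and $\tilde f=w+O(\epsilon)$, this proves Eq. (3.6).

### Appendix B: Approximate Solution for Strong Interaction

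The sector of total quantum number two contributes $\frac12|u_0u_2-u_1^2/\sqrt2|^2$ to $D=\langle u\otimes u,(1-\mathcal Q)u\otimes u\rangle$, and $P=\frac12\partial D/\partial\bar u$. For $r$ in the span of $\phi_0,\phi_1,\phi_2$, the higher sectors contribute to $P_2$ only in modes 3 and 4. Thus

$$P_2(r)=\tfrac14|r_2|^2\phi_0-\tfrac{\sqrt2}4\bar r_1r_2\,\phi_1+\tfrac14\big(2r_2\,\mathrm{Re}\,r_0-r_1^2/\sqrt2\big)\phi_2+k_3r_1r_2\,\phi_3+k_4r_2^2\,\phi_4,$$

with constants $k_3,k_4$ whose values are not needed. With $u=\phi_0+\xi/\Gamma$, Eq. (4.8) reads

$$\mathcal R(\xi):=\Gamma\big(\tfrac b4\phi_2-L\xi\big)+h\xi-P_2(\xi)-i\xi'=P_3(\xi)/\Gamma.$$

Put $Z=e^{-i\Lambda\sigma}$ and take $\xi_0=ib^2\sigma/4$, $\xi_1=-16i\alpha^3\sigma$ and $\xi_2=b(1-Z)$. The matrix elements needed are

$$h_{02}=b/4,\qquad h_{11}=2\bar n,\qquad h_{12}=2\sqrt2\,\alpha,\qquad h_{22}=2+4\bar n.$$

Substitution gives

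$$\mathcal R_0=\tfrac14b^2Z^{-1},\qquad \mathcal R_1=-(16\alpha^3+2\bar n\bar\xi_1)Z.$$

In $\mathcal R_2$, the coefficient of $Z$ is $b(\Gamma/4-2-4\bar n+\Lambda)=0$, so only $Z^0$ remains. The component $\mathcal R_3$ contains $Z^0$ and $Z^1$, and $\mathcal R_4$ contains $Z^0$, $Z^1$ and $Z^2$. All higher components vanish.

Hence $\mathcal R$ is a finite sum of terms $p(\sigma)Z^j\phi_n$, where $p$ is a polynomial independent of $\Gamma$. By Eq. (4.9), $\ell_n\ne j/4$ in every term. For each term, add to $\xi$ the correction

$$\frac{p(\sigma)Z^j\phi_n}{\Gamma(\ell_n-j/4)}.$$

Since $\Lambda=-\Gamma/4+O(1)$, this cancels the term up to $O(1/\Gamma)$. The resulting $\tilde u$ has residual and initial error $O(\Gamma^{-2})$, as required in section 4.2.

### Appendix C: Resonances of a Weak Lattice

Fix $\lambda$ and $m$ with $J_m=J_m(\lambda)\ne0$. Choose $z_0\in\{0,\pi/2\}$ with $e^{2iz_0}=-\mathrm{sgn}\,J_m$. Put $z_c=z_0+mt/2+V_0y_1$, so that

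$$\ddot y_1=e^{2iz_0}\sin(mt-\lambda\sin t+2V_0y_1).$$

The operator $d^2/dt^2$ is invertible on odd $2\pi$-periodic functions. The implicit function theorem therefore gives an odd solution, analytic in small $V_0$. Then $U_2$ is even and $U_3$ is odd. Up to $O(V_0^2)$, their Fourier coefficients satisfy

$$\hat U_{2,0}=2V_0|J_m|,\qquad |\hat U_{2,j}|=V_0|J_{m+j}+J_{m-j}|,\qquad |\hat U_{3,j}|=2V_0|J_{m+j}-J_{m-j}|.$$

Next put $\rho=(V_0k_0)^{-1/4}(1+V_0y_2)$, with $y_2$ even and of zero mean. Equation (2.2) becomes

$$\ddot y_2+(U_2/V_0)(1+V_0y_2)=k_0(1+V_0y_2)^{-3}.$$

The same theorem solves this for $(y_2,k_0)$, with $k_0=2|J_m|+O(V_0)$. The orbit is therefore elliptic, and $\nu^2=2V_0|J_m|+O(V_0^2)$ is analytic and nonconstant. Hence Eq. (2.3) holds for almost every small $V_0$.

We now evaluate Eq. (3.2), with $\Omega=1$. First,

$$\langle\rho^2\dot\rho^2\rangle=\nu^{-2}\sum_{j\ne0}|\hat U_{2,j}|^2/j^2+O(V_0^2).$$

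Since $\theta-\nu t=O(\nu V_0)$, dropping this phase from $c_{kj}$ changes $\kappa$ by $O(V_0^2)$. The function $U_3\rho^3$ is real and odd, so pairing $j$ with $-j$ gives

$$\sum_j\frac{|c_{kj}|^2}{k\nu+j}=-\frac{k}{\nu^2}\sum_{j\ne0}\frac{|\hat U_{3,j}|^2}{j^2}+O(V_0^2).$$

Therefore

$$\kappa+\frac14=\frac3{16\nu^2}\sum_{j\ne0}\frac{|\hat U_{3,j}|^2-4|\hat U_{2,j}|^2}{j^2}+O(V_0^2),$$

which is Eq. (4.2).
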